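\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\Rtr}{\operatorname{Tr}_{R}}
\newcommand{\Optr}{\operatorname{Tr}_{R_{op}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Rdet}{{\det}_{R}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\va}{\mathsf a}
\newcommand{\vb}{\mathsf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Unitary anti-involution of the differential calculus]
{On the unitary anti-involution of the\\ quantum group differential calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

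\begin{abstract}
We give a short proof of Pyatov's theorem that the spectrally extended
differential calculus over $GL_q(n)$, $|q|=1$, has a unitary anti-involution.
The relations of the Gauss factors say that the generating matrices are arrows
of a graph with four vertices, and conjugation acts by a symmetry of this graph.
Two of the three other permutation relations turn out to be commutativity
conditions. The spectral relations are conjugated by reading matrix words
backwards. The proof covers bicovariance and the restriction to $SL_q(n)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For real $q$ the rule $T^\dagger=T^{-1}$ defines the compact form of the quantum
group $GL_q(n)$ \cite{FRT}. For $|q|=1$ it contradicts the RTT relations.
Alekseev and Faddeev \cite{AF} found a substitute in the Heisenberg double,
where $T^{-1}$ can be multiplied by Gauss factors of the invariant vector
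fields. Similar involutions, combined with conjugation by a square root of the
ribbon element, occur in the combinatorial quantization of Chern--Simons theory
\cite{AGS}. Isaev and Pyatov \cite{IP09} adjoined the eigenvalues of the matrix
of vector fields to the Heisenberg double, and wrote the evolution operator of
the $q$-deformed top as a Gaussian in their logarithms. Building on
\cite{AF,IP09}, Pyatov constructed a unitary anti-involution on the whole
calculus of functions, forms and Lie derivatives \cite[Theorem 5.5]{P}.

The argument of \cite{P} is the only proof of this theorem that we know. It
treats the defining relations family by family and leaves many of the
verifications to the reader. Here we prove the same theorem, with the same
formulas, without using any result of \cite{P}. Three observations replace the
case-by-case work.
\begin{itemize}
\item[(1)] All permutation relations of the Gauss factors have the form
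$\Phi_vZ_1=Z_2\Phi_w$, with $\Phi_v$, $\Phi_w$ taken from a small table.
Conjugation permutes the entries of the table.
\item[(2)] The RTT relation, and the relation between functions and forms, say
that $T$ and $\Omega$ commute entrywise with the matrix $L^+TK^+$. Conjugation
sends this matrix to a multiple of $T^{-1}$.
\item[(3)] Up to two outer factors, conjugation reverses a matrix word and
replaces its letters. This settles the spectral relations.
\end{itemize}
One short calculation remains, for the relation among the forms. A determinant
is computed only in order to impose $\Rdet T=1$. We never need the permutation
relations or the conjugates of the characteristic coefficients, the determinant
of the auxiliary matrix $F$, or a check that the discrete evolutions are
automorphisms.

The language of arrows is suggested by the graph connections of \cite{AGS}.
Producing commuting generators by multiplication with $L$-operators is the
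``unbraiding'' of \cite{FSW}. Commutation relations close to those in (2) are
noticed in \cite{P} as by-products of the verification; we use them as defining
relations.

Section \ref{sec2} presents the calculus and establishes (1) and (2).
Section \ref{sec3} adds the spectral variables and the coactions.
Section \ref{sec4} constructs the anti-involution. It ends with the main result,
Theorem \ref{main}, and with a remark on how the statement in \cite{P} is to be
read. The Appendix lists the standard R-matrix facts that we quote, including
the Cayley--Hamilton and Newton identities.

\section{Forms and Lie derivatives in Gauss coordinates}\label{sec2}

Fix $n\ge2$ and a real $\tau\neq0$. Put
\[
q^s:=e^{2\pi i\tau s},\qquad \gamma:=q^{1/n},\qquad \eta:=q^{\,n-1/n}.
\]
As in \cite{P}, we assume that $k_q:=q^{k-1}+q^{k-3}+\dots+q^{1-k}$ is nonzero
for $k\le n$. The Drinfeld--Jimbo matrix $R$, the flip $P$ and the R-traces are
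recalled in the Appendix.

\subsection{Generators and permutation relations}

The generators are the entries of the following $n\times n$ matrices: mutually
inverse matrices $T,T^{-1}$ of functions, a matrix $\Omega$ of forms (called
$\Omega^g$ in \cite{P}), upper triangular matrices $L^+,K^+$ and lower
triangular matrices $L^-,K^-$. The diagonal entries satisfy
\begin{equation}\label{diag}
L^\pm_{ii}L^\mp_{ii}=K^\pm_{ii}K^\mp_{ii}=1,\qquad
L^\pm_{11}\cdots L^\pm_{nn}=K^\pm_{11}\cdots K^\pm_{nn}=1 .
\end{equation}
The four Gauss factors $L^\pm,K^\pm$ are therefore invertible, and we put
\begin{equation}\label{LKF}
L:=\eta\,(L^-)^{-1}L^+,\quad K:=\eta\,K^+(K^-)^{-1},\quad
F:=LTKT^{-1},\quad \Theta:=T^{-1}\Omega T .
\end{equation}
The permutation relations \cite{FRT,SWZ,P} are
\begin{gather}
R\,T_1T_2=T_1T_2\,R,\label{TT}\\
R\,\Omega_1R^{-1}T_1=T_1\Omega_2,\label{OT}\\
R\,\Omega_1R\,\Omega_1+\Omega_1R\,\Omega_1R^{-1}=0,\label{OO}
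\end{gather}
and, for all signs $\e,\e'$,
\begin{equation}\label{gauss}
\begin{aligned}
R^\e L^\e_2L^{\e'}_1&=L^{\e'}_2L^\e_1R^\e, &
R^\e K^\e_2K^{\e'}_1&=K^{\e'}_2K^\e_1R^\e,\\
L^\e_1R^\e T_1&=\gamma^\e\,T_2L^\e_1P, &
\gamma^\e K^\e_1P\,T_1&=T_2R^\e K^\e_2,\\
L^\e_1R^\e\Omega_1&=\Omega_2L^\e_1R^\e, &
[K^\e_1,\Omega_2]&=[K^\e_1,L^{\e'}_2]=0 .
\end{aligned}
\end{equation}
On $R$ and $\gamma$ a sign stands for the exponent $\pm1$.

\subsection{Arrows}

Take four vertices $\va',\va,\vb,\vb'$ and attach to them the invertible matrices
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
v&\va'&\va&\vb&\vb'\\ \hline
\Lambda^\e_v&R^\e L^\e_2&L^\e_1R^\e&\gamma^\e L^\e_1P&\gamma^\e L^\e_1P\\
\Gamma^\e_v&\gamma^\e K^\e_1P&\gamma^\e K^\e_1P&R^\e K^\e_2&K^\e_1R^\e
\end{array}
\end{equation}
Call an $n\times n$ matrix $Z$ an \emph{arrow} $v\leftarrow w$ if
\[
\Phi_v\,Z_1=Z_2\,\Phi_w\qquad\text{for }\ \Phi=\Lambda^+,\Lambda^-,\Gamma^+,\Gamma^- .
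\]
An arrow $v\leftarrow v$ is a \emph{loop} at $v$. The relations \eqref{gauss} say
exactly that the generators are the following arrows:
\begin{equation}\label{graph}
\va'\xleftarrow{\ L^\pm\ }\va\xleftarrow{\ \ T\ \ }\vb\xleftarrow{\ K^\pm\ }\vb',
\qquad \Omega\ \text{ is a loop at }\va .
\end{equation}
A product of consecutive arrows is an arrow, and the inverse of an arrow is an
arrow in the opposite direction. Hence $L,F$ are loops at $\va$ and $K,\Theta$
are loops at $\vb$.

Apply the definition first with one sign and then with the other. This shows
that $Z_1$ intertwines the matrices $(\Lambda^-)^{-1}\Lambda^+$ at the two ends
of an arrow $Z$, and that $Z_2$ intertwines the matrices
$\Gamma^+(\Gamma^-)^{-1}$. For loops $X$ at $\va$ and $Y$ at $\vb$, and for $T$,
we get
\begin{equation}\label{RE}
\begin{aligned}
{[RL_1R,\,X_1]}&=[K_1,X_2]=0, & RL_1R\,T_1&=\gamma^2\,T_1L_2,\\
[RK_2R,\,Y_2]&=[L_2,Y_1]=0, & T_2\,RK_2R&=\gamma^2K_1T_2 .
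\end{aligned}
\end{equation}
Thus the relations imposed in \cite{P} on the Lie derivatives $L$ and $K$ follow
from \eqref{gauss}. In particular, $L$ and $K$ satisfy the reflection equation
for $R$ and for $R_{op}=PRP$, respectively.

\subsection{The matrix $F$}

\begin{prop}\label{propF}
Relation \eqref{OT} holds with $F$ in place of $\Omega$. The matrix $RF_1R$
commutes with $\Omega_1$ and with $F_1$.
\end{prop}

\begin{proof}
By \eqref{TT} we have $T_1^{-1}R^{-1}T_1=T_2R^{-1}T_2^{-1}$. Using \eqref{RE}
and \eqref{TT},
\[
RF_1R^{-1}T_1=RL_1T_1K_1T_2R^{-1}T_2^{-1}
=\gamma^{-2}RL_1R\,T_1T_2K_2T_2^{-1}=T_1F_2 .
\]
Now let $X$ be $\Omega$ or $F$. Then $RX_1R^{-1}=T_1X_2T_1^{-1}$ commutes with
$T_1K_1T_1^{-1}$. So $X_1$ commutes with both factors of
$RF_1R=(RL_1R)\,(R^{-1}T_1K_1T_1^{-1}R)$.
\end{proof}

\subsection{Permutation relations as commutativity conditions}

Put $W^\pm:=L^\pm TK^\pm$.

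\begin{lem}\label{comm}
Assume only \eqref{diag} and \eqref{gauss}.
\begin{itemize}
\item[(a)] For either sign $\e$, relation \eqref{TT} is equivalent to
$[W^\e_1,T_2]=0$.
\item[(b)] For a loop $X$ at $\va$, the following three relations are equivalent:
\[
RX_1R^{-1}T_1=T_1X_2,\qquad [W^+_1,X_2]=0,\qquad
[L^-_1X_1(L^-_1)^{-1},\,T_2]=0 .
\]
\end{itemize}
\end{lem}

\begin{proof}
The middle line of \eqref{gauss} reads
\begin{equation}\label{move}
T_2L^\e_1=\gamma^{-\e}L^\e_1R^\e T_1P,\qquad
K^\e_1T_2=\gamma^{-\e}T_2R^\e K^\e_2P .
\end{equation}
Therefore $[T_2,W^\e_1]=\gamma^{-\e}L^\e_1\,[R^\e,T_1T_2]\,K^\e_2P$, which gives (a).

For a loop $X$ at $\va$ we have $X_2L^+_1=L^+_1RX_1R^{-1}$ and $[K^+_1,X_2]=0$, so
\[
[X_2,W^+_1]=L^+_1\bigl(RX_1R^{-1}T_1-T_1X_2\bigr)K^+_1 .
\]
By \eqref{move}, the third relation in (b) says that $X_1$ commutes with
$R^{-1}T_1P$. This is again the first relation.
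\end{proof}

\section{Spectral extension}\label{sec3}

In this section we adjoin the eigenvalues of $L$, $K$ and $F$, following
\cite{IP09,P}, and write their relations in a form suited to conjugation.

\subsection{Spectral variables}

On the hyperplane $\sum_\alpha u_\alpha=0$ in $\mathbb C^n$ define real vectors
$h_1,\dots,h_n$, a Gaussian $g$, and a conjugation of functions by
\[
(h_\beta)_\alpha:=2\tau\bigl(\delta_{\alpha\beta}-\tfrac1n\bigr),\qquad
g(u):=\exp\Bigl(-\frac{i\pi}{4\tau}\sum_\alpha u_\alpha^2\Bigr),\qquad
\bar f(u):=\overline{f(\bar u)} .
\]
Let $\cE$ be any algebra of entire functions on the hyperplane that contains
$u_\alpha$, $e^{\pm2\pi iu_\alpha}$, $g^{\pm1}$ and is stable under conjugation
and under translation by the $h_\beta$. Take three copies of $\cE$, with
variables $x,y,z$, and put
\begin{equation}\label{vars}
\begin{gathered}
\mu_\alpha:=q^{-1/n}e^{2\pi ix_\alpha},\qquad
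\nu_\alpha:=q^{-1/n}e^{2\pi iy_\alpha},\qquad
\rho_\alpha:=q^{-n}e^{2\pi iz_\alpha},\\
\varphi:=g(x)\,g(y)^{-1}g(z).
\end{gathered}
\end{equation}
Let $\cS$ be the tensor product of the three copies, with
$\mu_\alpha-\mu_\beta$, $\nu_\alpha-\nu_\beta$ and $\rho_\alpha-\rho_\beta$
inverted for $\alpha\ne\beta$. Conjugation extends to $\cS$. It inverts each of
the elements \eqref{vars}.

\subsection{Spectral relations}

Below, $f$ runs over $\cE$. First we require
\begin{gather}
[\cS,L^\pm]=[\cS,K^\pm]=0,\label{S0}\\
[f(z),T]=0 .\label{S1}
\end{gather}
By \eqref{S0}, a scalar matrix with entry in $\cS$ is a loop at every vertex.

We write $\tr$ for $\Rtr$ on loops at $\va$ and for $\Optr$ on loops at $\vb$.
Let $(M,m,u)$ be any of the triples $(L,\mu,x)$, $(K,\nu,y)$, $(F,\rho,z)$.
The matrix $M$ satisfies the reflection equation, and its entries commute with
functions of $u$. We require, for $k=1,\dots,n$,
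\begin{equation}\label{S2}
\tr M^k=\sum_{\alpha}d_\alpha\,(qm_\alpha)^k,\qquad
d_\alpha:=q^{-n}\prod_{\beta\ne\alpha}
\frac{qm_\alpha-q^{-1}m_\beta}{m_\alpha-m_\beta}.
\end{equation}
As shown in the Appendix, this is equivalent to the condition used in \cite{P}:
the characteristic coefficients of $M$ are the elementary symmetric functions
of the $m_\alpha$. It implies $\prod_\alpha(M-qm_\alpha)=0$, and hence
\eqref{S2} for all $k\in\mathbb Z$. The matrices
\begin{equation}\label{Pi}
\Pi^\alpha:=\prod_{\beta\ne\alpha}\frac{M-qm_\beta}{qm_\alpha-qm_\beta}
\end{equation}
are then orthogonal idempotents with sum $I$, and
$M\Pi^\alpha=qm_\alpha\Pi^\alpha$. Define an algebra homomorphism from $\cE$ to
matrices by
\[
f\mapsto f(\hat u):=\sum_\beta f(u+h_\beta)\,\Pi^\beta .
\]
The remaining relations are
\begin{gather}
T f(x)=f(\hat x)\,T,\qquad f(y)\,T=Tf(\hat y),\label{S3}\\
[\Omega,f(\hat x)]=[\Omega,f(y)]=[\Omega,f(\hat z)]=0,\label{S4}\\
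[f(z),\Rtr X]=0\quad\text{for every matrix monomial $X$ in $\Omega$ and $F$.}
\label{S5}
\end{gather}
The brackets in \eqref{S4} are commutators of $n\times n$ matrices.

\begin{defin}
The \emph{spectrally extended calculus} $\cA$ is generated by $\cS$ and the
entries of $T^{\pm1},\Omega,L^\pm,K^\pm$, subject to \eqref{diag},
\eqref{TT}--\eqref{gauss}, \eqref{S0}--\eqref{S2} and \eqref{S3}--\eqref{S5}.
\end{defin}

This is the algebra $\widehat{\mathfrak{DC}}_{gl}[R]$ of \cite{P}, with the Gauss
factors and the logarithmic variables adjoined. Indeed, multiplying \eqref{S3}
and \eqref{S4} by idempotents gives the shift relations of \cite{P}. For example,
the first relation in \eqref{S3} with $f=\mu_\alpha$ becomes
$\gamma^2\,\Pi^\beta T\mu_\alpha=q^{2\delta_{\alpha\beta}}\mu_\alpha\Pi^\beta T$.
The other relations listed there are consequences. By \eqref{S0} and \eqref{S3},
\begin{equation}\label{Fx}
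[F,f(\hat x)]=[F,f(y)]=0,
\end{equation}
and conjugating by $T$ shows that $\Theta$ and $T^{-1}FT$ commute with $f(x)$ and
$f(\hat y)$.

\subsection{The Gaussian automorphism}

The next calculation is that of \cite{IP09}, applied to each of the three sets
of variables.

\begin{prop}\label{evol}
In $\cA$ we have
\[
\varphi^2\,(L^{-1}TK^{-1})\,\varphi^{-2}=T,\qquad
\varphi^2\,(L^{-1}F^{-1}\Omega FL)\,\varphi^{-2}=\Omega .
\]
\end{prop}

\begin{proof}
Expanding the square gives
$g(u)^2=q^{1-1/n}e^{2\pi iu_\beta}g(u+h_\beta)^2$. Multiply by $\Pi^\beta$ and sum
over $\beta$:
\[
g(x)^2I=L\,g(\hat x)^2,\qquad g(y)^2I=K\,g(\hat y)^2,\qquad
g(z)^2I=\eta F\,g(\hat z)^2 .
\]
By \eqref{S1}, \eqref{S3} and \eqref{S4}, conjugation by the three factors of
$\varphi^2$ acts as follows:
\[
\begin{array}{lll}
g(x)^2:&T\mapsto LT,&\Omega\mapsto L\Omega L^{-1};\\
g(y)^{-2}:&T\mapsto TK,&\Omega\mapsto\Omega;\\
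g(z)^2:&T\mapsto T,&\Omega\mapsto F\Omega F^{-1}.
\end{array}
\]
All three fix $L$ and $K$, and the last two fix $F$. Apply them from the bottom up.
\end{proof}

\subsection{Bicovariance}

The coactions are defined on the calculus before the Gauss factors are adjoined.
Let $\cB$ be generated by $\cS$ and the entries of $T^{\pm1},\Omega,L,K$. Its
relations are \eqref{TT}--\eqref{OO}, \eqref{RE} for $X=L,\Omega$ and $Y=K$, and
the spectral relations, with $L,K$ replacing $L^\pm,K^\pm$ in \eqref{S0}. The
case $X=F$ of \eqref{RE} follows by multiplication, so the proof of Proposition
\ref{propF} is valid in $\cB$. There is a natural homomorphism $\cB\to\cA$.

Let $\cF[R]$ be the Hopf algebra generated by an invertible matrix $t$ satisfying
\eqref{TT}, with $\Delta t_{ij}=\sum_kt_{ik}\otimes t_{kj}$. We omit tensor signs
and let the entries of $t$ commute with $\cB$.

\begin{prop}\label{bicov}
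The following formulas, in which $X=\Omega,L,F$ and $Y=\Theta,K$, define
commuting left and right $\cF[R]$-coactions on $\cB$ that are trivial on $\cS$:
\begin{align*}
\delta_\ell(T)&=tT, & \delta_\ell(X)&=tXt^{-1}, & \delta_\ell(Y)&=Y,\\
\delta_r(T)&=Tt, & \delta_r(X)&=X, & \delta_r(Y)&=t^{-1}Yt .
\end{align*}
\end{prop}

\begin{proof}
The formulas for $F$ and $\Theta$ follow from those for the generators.
The matrix $s=t_1t_2$ commutes with $R$, and
\[
\delta_\ell(X_1)=sX_1s^{-1},\quad \delta_\ell(T_1)=sT_1t_2^{-1},\quad
\delta_r(K_2)=s^{-1}K_2s,\quad \delta_r(T_2)=t_1^{-1}T_2s .
\]
So each permutation relation is only multiplied on the left and on the right by
products of the $t_i^{\pm1}$. The matrix $f(\hat u)$ transforms like $M$, and
traces are invariant by \eqref{inv}. Hence the spectral relations are preserved
too. The comodule axioms and the commutation of the coactions are evident on the
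generators.
\end{proof}

With multiplication by the entries of $T$, this makes $\cB$ a bicovariant
bimodule. The same holds after imposing $\Rdet T=\Rdet t=1$.

\section{Unitary anti-involution}\label{sec4}

We first construct an anti-linear anti-endomorphism $\theta$ of $\cA$ whose square
is inner, and then correct it by $\varphi$.

\subsection{Conjugation of matrix words}

Let $\cA_0$ have the same generators as $\cA$, subject only to the invertibility
of $T$ and to \eqref{diag} and \eqref{S0}. Write $(Z^*)_{ij}:=\theta(Z_{ji})$, so
that $(ZZ')^*=Z'^*Z^*$. Define an anti-linear anti-homomorphism
$\theta:\cA_0\to\cA$ by $\theta(f)=\bar f$ on $\cS$ and
\begin{equation}\label{theta}
\begin{gathered}
(L^\pm)^*=L^\mp,\qquad (K^\pm)^*=K^\mp,\\
T^*=\eta\,(W^-)^{-1},\qquad \Omega^*=-L^-F^{-1}\Omega\,(L^-)^{-1}.
\end{gathered}
\end{equation}
These formulas clearly respect triangularity and the relations of $\cA_0$.
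We have to show that $\theta$ respects the other relations of $\cA$.

By a \emph{word} $v\leftarrow w$, where $v,w\in\{\va,\vb\}$, we mean a product of
consecutive arrows chosen from $T^{\pm1}$, $L^{\pm1}$, $K^{\pm1}$, $\Omega$ and
scalars $f\in\cS$, or a sum of such products. Let $Z^\sharp$ be obtained from a
word $Z$ by reversing the order of the letters and substituting
\[
T^\sharp=\eta T^{-1},\quad L^\sharp=L^{-1},\quad K^\sharp=K^{-1},\quad
\Omega^\sharp=-F^{-1}\Omega,\quad f^\sharp=\bar f .
\]
Then $F^\sharp=F^{-1}$. In \eqref{Pi} the operation $\sharp$ inverts both $M$ and
its eigenvalues. The result is again $\Pi^\alpha$, as one sees on multiplying it
by each $\Pi^\beta$. Hence $f(\hat u)^\sharp=\bar f(\hat u)$.

\begin{lem}\label{words}
Put $U_\va:=L^-$ and $U_\vb:=(K^-)^{-1}$. For every word $Z:v\leftarrow w$,
\begin{equation}\label{sharp}
Z^*=U_w\,Z^\sharp\,U_v^{-1}.
\end{equation}
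If $v=w$, then $\theta(\tr Z)=q^{2n}\tr Z^\sharp$.
\end{lem}

\begin{proof}
For single letters \eqref{sharp} follows from \eqref{LKF} and \eqref{theta}.
In a product the inner factors $U$ cancel.

For loops $X$ at $\va$ and $Y$ at $\vb$, the definition of a loop and the first
line of \eqref{gauss} give
\begin{align*}
L^-_1R^{-1}X_1(L^-_1)^{-1}&=X_2(L^-_2)^{-1}R^{-1}L^-_2,\\
(K^-_2)^{-1}Y_2R^{-1}K^-_2&=K^-_1R^{-1}(K^-_1)^{-1}Y_1 .
\end{align*}
Apply $\Optr$ in the first space and $\Rtr$ in the second. On each side one of
the two traces replaces $R^{-1}$ by $q^{-2n}$, by \eqref{trR}. Thus
\[
\Optr(U_\va XU_\va^{-1})=\Rtr X,\qquad \Rtr(U_\vb YU_\vb^{-1})=\Optr Y .
\]
By \eqref{Dbar} we have $\theta(\Rtr Z)=q^{2n}\Optr Z^*$, and likewise with the two
traces exchanged. Now use \eqref{sharp}.
\end{proof}

\subsection{Conjugation of the permutation relations}

\begin{prop}\label{perm}
The map $\theta$ respects \eqref{TT}--\eqref{gauss}.
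\end{prop}

\begin{proof}
For matrices in two spaces write $N^\ddagger:=PN^*P$. This operation reverses
products, and
\[
R^\ddagger=R^{-1},\qquad P^\ddagger=P,\qquad
(Z_1)^\ddagger=Z^*_2,\qquad (Z_2)^\ddagger=Z^*_1 .
\]

\emph{Relations \eqref{gauss}.} Let $v\mapsto\bar v$ exchange $\va$ with $\va'$ and
$\vb$ with $\vb'$. The table \eqref{table} shows that
$(\Lambda^\e_v)^\ddagger=\Lambda^{-\e}_{\bar v}$ and
$(\Gamma^\e_v)^\ddagger=\Gamma^{-\e}_{\bar v}$. So the conjugate of the statement
``$Z$ is an arrow $v\leftarrow w$'' is ``$Z^*$ is an arrow
$\bar w\leftarrow\bar v$''. We therefore need
\[
(L^\pm)^*:\va'\leftarrow\va,\qquad (K^\pm)^*:\vb\leftarrow\vb',\qquad
T^*:\vb'\leftarrow\va',\qquad \Omega^*:\va'\leftarrow\va' .
\]
All four hold, because the products \eqref{theta} are paths in \eqref{graph} with
these ends.

\emph{Relations \eqref{TT} and \eqref{OT}.} By Lemma \ref{comm} we may replace
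them by $[W^+_1,T_2]=[W^+_1,\Omega_2]=0$. Since
\[
(W^+)^*=K^-T^*L^-=\eta\,T^{-1},
\]
the conjugate relations say that the entries of $T$ commute with those of $T^*$
and $\Omega^*$. For $T^*$ this is Lemma \ref{comm}(a) with $\e=-$. For $\Omega^*$
it is Lemma \ref{comm}(b), applied to $X=\Omega$ and, by Proposition \ref{propF},
to $X=F$.

\emph{Relation \eqref{OO}.} Its conjugate is
$R\,\Omega^*_2R^{-1}\Omega^*_2+\Omega^*_2R^{-1}\Omega^*_2R^{-1}=0$.
The matrix $H=L^-_2L^-_1R^{-1}$ commutes with $R$. Since $\Xi=F^{-1}\Omega$ is a
loop at $\va$, we have $H\,\Xi_1H^{-1}=-\Omega^*_2$. So we must show that
$Z=\Xi_1R^{-1}\Xi_1$ satisfies $RZ+ZR^{-1}=0$. Put $N=RF_1R$. By Proposition
\ref{propF}, $N$ commutes with $\Omega_1$, and $NF_1=F_1N$ commutes with $R$.
Hence
\[
Z=F_1^{-1}\Omega_1N^{-1}R\,\Omega_1=(NF_1)^{-1}\,\Omega_1R\,\Omega_1 ,
\]
and $RZ+ZR^{-1}$ is $(NF_1)^{-1}$ times the left side of \eqref{OO}.
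\end{proof}

\subsection{Conjugation of the spectral relations}

\begin{prop}\label{spec}
The map $\theta$ respects \eqref{S1}, \eqref{S2} and \eqref{S3}--\eqref{S5}.
\end{prop}

\begin{proof}
By Lemma \ref{words} it suffices to apply $\sharp$. Relations \eqref{S1} and
\eqref{S3} go to the same relations for $\bar f$, multiplied by $T^{-1}$ on both
sides. Relations \eqref{S4} go to the same relations for $\bar f$ with
$F^{-1}\Omega$ in place of $\Omega$. These hold by \eqref{Fx} and because
$\bar f(\hat z)$ commutes with $F$. Since $\bar d_\alpha=q^{2n}d_\alpha$, relation
\eqref{S2} for $k$ goes to $q^{2n}$ times relation \eqref{S2} for $-k$.

For \eqref{S5} we need $\Rtr X^\sharp$ to commute with functions of $z$, where
$\pm X^\sharp$ is a monomial in $\Omega$ and $F^{-1}$. We have
\[
\prod_\alpha\bigl(F-q^{2/n-1}\rho_\alpha(\hat z)\bigr)=0,
\]
because the factor with $\alpha=\beta$ annihilates the $\beta$-th idempotent of
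$F$. So $F^{-1}$ is a polynomial in $F$ with coefficients of the form $f(\hat z)$.
These commute with $\Omega$ and $F$ and can be moved to the left in $X^\sharp$.
Each of them is in turn a polynomial in $F$ with coefficients in $\cS$. Thus
$\Rtr X^\sharp$ is a left $\cS$-linear combination of traces occurring in
\eqref{S5}, and it commutes with functions of $z$.
\end{proof}

From now on we regard $\theta$ as a map $\cA\to\cA$.

\subsection{Conjugation of the determinant}

This subsection is needed only for the condition $\Rdet T=1$.

\begin{prop}\label{det}
$\theta(\Rdet T)=(\Rdet T)^{-1}$.
\end{prop}

\begin{proof}
Let $A=A^{(n)}$ be the antisymmetrizer, which has rank one. For a matrix $N$ in
$n$ spaces that commutes with $A$, define $\Det N\in\cA$ by $NA=(\Det N)A$. The
map $\Det$ is multiplicative. By definition $\Det(T_1\cdots T_n)=\Rdet T$, and
$r_i:=\gamma R_i^{-1}$ has $\Det r_i=-\gamma q$. The products $L^-_n\cdots L^-_1$
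and $K^-_n\cdots K^-_1$ commute with all $R_i$. By triangularity, $\Det$ of each
is the product of the diagonal entries, which is $1$.

We claim that
\begin{equation}\label{WW}
W^-_k\cdots W^-_1=L^-_k\cdots L^-_1\;B_k\;T_1\cdots T_k\;B'_k\;K^-_k\cdots K^-_1,
\end{equation}
where $B_k$ and $B'_k$ are products of $k(k-1)/2$ factors $r_i$ with $i<k$.
Let $c=P_1\cdots P_k$, so that conjugation by $c$ shifts the spaces
$1,\dots,k+1$ cyclically. Iterating \eqref{move} gives
\begin{align*}
T_{k+1}L^-_k\cdots L^-_1&=L^-_k\cdots L^-_1\,r_k\cdots r_1\,T_1\,c,\\
c\,K^-_{k+1}T_1\cdots T_k=K^-_1T_2\cdots T_{k+1}\,c
&=T_2\cdots T_{k+1}\,r_1\cdots r_k\,K^-_{k+1}.
\end{align*}
Multiply \eqref{WW} on the left by $W^-_{k+1}$, move $K^-_{k+1}$ past the $L^-_i$
and $B_k$, and use these two identities. The result is \eqref{WW} for $k+1$, with
$B_{k+1}=r_k\cdots r_1\,cB_kc^{-1}$ and $B'_{k+1}=r_1\cdots r_kB'_k$. This proves
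the claim, and so
\[
\Det(W^-_n\cdots W^-_1)=(-\gamma q)^{n(n-1)}\,\Rdet T=\eta^n\,\Rdet T .
\]

In $n$ spaces, let $\ddagger$ be $*$ followed by reversal of the order of the
spaces. Then $R_i^\ddagger=R_{n-i}^{-1}$, so $A^\ddagger=A$ by the characterization
of $A$ in the Appendix. Hence $\theta(\Det N)=\Det N^\ddagger$. It remains to note
that $(T_1\cdots T_n)^\ddagger=\eta^n(W^-_n\cdots W^-_1)^{-1}$.
\end{proof}

\subsection{Involutivity}

The map $\theta^2$ fixes $\cS$, $L^\pm$ and $K^\pm$. By \eqref{theta} and
\eqref{sharp},
\begin{align*}
T^{**}&=\eta^{-1}(K^+T^*L^+)^{-1}=L^{-1}TK^{-1},\\
\Omega^{**}&=-(L^+)^{-1}L^-\,(F^{-1}\Omega)^\sharp\,(L^-)^{-1}L^+
=L^{-1}F^{-1}\Omega FL .
\end{align*}
So Proposition \ref{evol} says that $\varphi^2\theta^2(a)\varphi^{-2}=a$ for all
$a\in\cA$. Define
\[
a^\dagger:=\varphi\,\theta(a)\,\varphi^{-1}.
\]
Since $\theta(\varphi)=\varphi^{-1}$, we obtain
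\begin{equation}\label{invol}
a^{\dagger\dagger}=\varphi^2\,\theta^2(a)\,\varphi^{-2}=a .
\end{equation}

On matrices, $\dagger$ includes transposition. Let $\cB^\dagger$ and
$\cF^\dagger[R]$ be the algebras conjugate to $\cB$ and $\cF[R]$: they are
presented by the conjugate generators and the conjugate relations. The involution
provides a natural homomorphism $\cB^\dagger\to\cA$, whose image is generated by
$\cS$ and the entries of $(T^\dagger)^{\pm1},\Omega^\dagger,L^\dagger,K^\dagger$.
Finally, let
\[
\Omega^\circ:=\Omega-\frac{q^n}{n_q}\,(\Rtr\Omega)\,I
\]
be the R-traceless matrix of forms, which generates the forms of the $SL_q(n)$
calculus \cite{IP95}. We can now state the main result.

\begin{theor}[Pyatov]\label{main}
Let $q=e^{2\pi i\tau}$ be as in Section \ref{sec2}, and write
$\widetilde Z=\varphi Z\varphi^{-1}$.
\begin{itemize}
\item[(i)] The algebra $\cA$ has a unique anti-linear anti-involution $\dagger$
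with $f^\dagger=\bar f$ on $\cS$ and
\begin{gather*}
(L^\pm)^\dagger=L^\mp,\qquad (K^\pm)^\dagger=K^\mp,\\
T^\dagger=q^{\,n-1/n}(K^-)^{-1}\,\widetilde{T^{-1}}\,(L^-)^{-1},\qquad
\Omega^\dagger=-L^-\,\widetilde{F^{-1}\Omega}\,(L^-)^{-1}.
\end{gather*}
It inverts $\mu_\alpha,\nu_\alpha,\rho_\alpha$, and
$F^\dagger=L^-\widetilde{F^{-1}}(L^-)^{-1}$. It descends to the quotient of $\cA$
by $\Rdet T=1$.

\item[(ii)] The matrices $T^\dagger$ and $t^\dagger$ satisfy \eqref{TT}, and
$\cF^\dagger[R]$ is a Hopf algebra with
$\Delta t^\dagger_{ij}=\sum_kt^\dagger_{ik}\otimes t^\dagger_{kj}$. The conjugate
calculus $\cB^\dagger$ is a bicovariant bimodule over it. The coactions
$\delta^\dagger_\ell,\delta^\dagger_r$ are the conjugates of $\delta_r,\delta_\ell$:
\begin{align*}
\delta^\dagger_\ell(T^\dagger)&=t^\dagger T^\dagger, &
\delta^\dagger_\ell(X^\dagger)&=X^\dagger, &
\delta^\dagger_\ell(Y^\dagger)&=t^\dagger Y^\dagger(t^\dagger)^{-1},\\
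\delta^\dagger_r(T^\dagger)&=T^\dagger t^\dagger, &
\delta^\dagger_r(X^\dagger)&=(t^\dagger)^{-1}X^\dagger t^\dagger, &
\delta^\dagger_r(Y^\dagger)&=Y^\dagger,
\end{align*}
where $X=\Omega,L,F$ and $Y=\Theta,K$.

\item[(iii)] The matrix
\[
\Omega^{\circ\dagger}=\Omega^\dagger-\frac{q^n}{n_q}\,(\Optr\Omega^\dagger)\,I
\]
is $R_{op}$-traceless. The involution exchanges the two $SL_q(n)$ type
subalgebras generated by $\cS,T^{\pm1},L^\pm,K^\pm$ together with $\Omega^\circ$
and with $\Omega^{\circ\dagger}$, respectively. This holds in $\cA$ and in its
quotient by $\Rdet T=1$.
\end{itemize}
\end{theor}

\begin{proof}
(i) The map $\dagger$ is well defined by Propositions \ref{perm} and \ref{spec},
and involutive by \eqref{invol}. The formulas follow from \eqref{theta} and
\eqref{sharp}, because $\varphi$ commutes with $\cS$ and the Gauss factors. They
determine $\dagger$ on the generators. By Proposition \ref{det}, $\dagger$
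preserves the ideal generated by $\Rdet T-1$.

(ii) The conjugate of \eqref{TT} is the same relation with $R^{-1}$ for $R$, which
is equivalent to \eqref{TT}. Transport the coproduct and the coactions of
Proposition \ref{bicov} along $\dagger$, and exchange the two tensor factors. The
Hopf and comodule axioms are preserved, with left and right exchanged. Conjugating
the formulas of Proposition \ref{bicov} gives the stated ones.

(iii) The formula follows from \eqref{Dbar}, and the trace vanishes by
\eqref{trR}. By (i), the subalgebra generated by $\cS,T^{\pm1},L^\pm,K^\pm$ is
stable under $\dagger$, and $\dagger$ exchanges $\Omega^\circ$ with
$\Omega^{\circ\dagger}$.
\end{proof}

\begin{rem}
Theorem \ref{main} is Theorem 5.5 of the arXiv version of \cite{P}, read as follows.

Two misprints are corrected. The rule for the Gauss factors is printed there as
$(L^\pm)^\dagger=(L^\mp)^{-1}$, and similarly for $K^\pm$. That would give
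$L^\dagger=\eta^{-2}L$, contrary to the subsequent calculations in \cite{P}, which
use $(L^\pm)^\dagger=L^\mp$ as in \cite{AF}. Also, the tensor factors in the two
trivial coactions are printed in the wrong order.

Two conventions are made explicit. The Gaussian is introduced in \cite{P} by
passing to power series in $x,y,z$ whose class is not specified; our proof works
for every algebra $\cE$ as above. No coaction on the Gauss factors is defined in
\cite{P}, so bicovariance concerns $\cB$ and $\cB^\dagger$. These are identified
there with their images in $\cA$. We keep the algebras distinct, and we neither
use nor claim the injectivity of $\cB\to\cA$.
\end{rem}

\appendix
\section{R-matrices and characteristic identities}

For an $n\times n$ matrix $Z$, the symbol $Z_i$ denotes $Z$ acting in the $i$-th
factor of a tensor power of $\mathbb C^n$. The matrices $R_i$ and $P_i$ act in the
factors $i,i+1$. We use
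\[
R=\sum_{i,j}q^{\delta_{ij}}E_{ij}\otimes E_{ji}
+(q-q^{-1})\sum_{i<j}E_{ii}\otimes E_{jj},\qquad R^{-1}=R-(q-q^{-1})I .
\]
The R-traces are $\Rtr Z=\sum_iD_iZ_{ii}$ and $\Optr Z=\sum_iD^{op}_iZ_{ii}$, where
$D_i=q^{2i-2n-1}$ and $D^{op}_i=q^{1-2i}$. For $|q|=1$, direct calculation gives
\begin{gather}
\overline{D_i}=q^{2n}D^{op}_i,\qquad \overline{D^{op}_i}=q^{2n}D_i,\label{Dbar}\\
\operatorname{Tr}_{R\,(2)}R^{-1}=\operatorname{Tr}_{R_{op}(1)}R^{-1}=q^{-2n}I,
\qquad \Rtr I=\Optr I=q^{-n}n_q .\label{trR}
\end{gather}
If an invertible matrix $t$ satisfies \eqref{TT} and its entries commute with those
of $Z$, then \cite{FRT,GPS97}
\begin{equation}\label{inv}
\Rtr(tZt^{-1})=\Rtr Z,\qquad \Optr(t^{-1}Zt)=\Optr Z .
\end{equation}

For $k\le n$ the antisymmetrizer $A^{(k)}$ is a polynomial in $R_1,\dots,R_{k-1}$.
It is the projector onto their joint eigenspace with eigenvalue $-q^{-1}$
\cite[Section 2]{IP09}. For $k=n$ this eigenspace is spanned by the $q$-analogue of
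the Levi-Civita tensor, whose nonzero components are indexed by permutations.
Thus $A^{(n)}$ has rank one, and it is the only nonzero idempotent $A$ with
$R_iA=AR_i=-q^{-1}A$ for all $i$.

Let $M$ satisfy the reflection equation $[RM_1R,M_1]=0$. Put $M_{\bar1}=M_1$,
$M_{\overline{i+1}}=R_iM_{\bar i}R_i^{-1}$, and
\[
p_k=\Rtr M^k,\qquad \sigma_0=1,\qquad
\sigma_k=\operatorname{Tr}_{R\,(1,\dots,k)}
\bigl(A^{(k)}M_{\bar1}\cdots M_{\bar k}\bigr).
\]
The $p_k$ and the \emph{characteristic coefficients} $\sigma_k$ commute with the
entries of $M$. They obey the Cayley--Hamilton and Newton identities
(\cite{GPS97}; see \cite[Section 3.2]{IP09} for our normalization and assumption
on $q$):
\[
\sum_{k=0}^n(-q)^k\sigma_kM^{n-k}=0,\qquad
\sum_{j=0}^{k-1}(-q)^j\sigma_jp_{k-j}+(-1)^kk_q\sigma_k=0\quad(1\le k\le n).
\]
The same holds for $R_{op}$, which is $R$ written in the reversed basis.

Since $k_q\ne0$, the Newton identities determine $p_1,\dots,p_n$ and
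$\sigma_1,\dots,\sigma_n$ from each other. Suppose that the $\sigma_k$ are the
elementary symmetric functions of $m_1,\dots,m_n$, and put
$E(s)=\prod_\alpha(1-sm_\alpha)$. Then, modulo $s^{n+1}$, these identities read
\[
\sum_{k\ge1}p_ks^k=\frac1{q-q^{-1}}\Bigl(\frac{E(s/q)}{E(qs)}-1\Bigr)
=\sum_\alpha d_\alpha\,\frac{qm_\alpha s}{1-qm_\alpha s}.
\]
The second equality is the partial fraction expansion, an identity of rational
functions in $q$, $s$ and the $m_\alpha$; the resulting formula for $p_k$ is known,
see \cite{GPS08}. Hence \eqref{S2} is equivalent to this parameterization of the
$\sigma_k$. The Cayley--Hamilton identity then becomes
$\prod_\alpha(M-qm_\alpha)=0$. Both sides of \eqref{S2} therefore satisfy the same
linear recurrence in $k$, of order $n$ and with invertible extreme coefficients.
So \eqref{S2} holds for every integer $k$.

\end{document}
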